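# A short construction of a degree-five CAT(0) square complex that embeds in no finite product of trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies and Petyt proved that there is a CAT(0) square complex of degree at most five and out-degree at most three that embeds topologically in $K_{1,3}\times\mathbb R$ but isometrically in no finite product of trees. We give a short, self-contained proof. Our complex is grown from one edge by gluing strips of squares, and it is homeomorphic to the product of a tree and an interval.

## 1. Introduction

Square complexes carry the piecewise-$\ell^1$ metric, which is the graph metric on the vertices. Products of trees carry the sum metric. Given a base vertex $o$, the *out-degree* of a vertex is the number of its neighbours that are farther from $o$.

**Theorem.** *There is a CAT(0) square complex $Q$, with a base vertex $o$, such that:*

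1. *every vertex has degree at most five and out-degree at most three;*
2. *$Q$ does not embed isometrically in any finite product of trees;*
3. *$Q$ is homeomorphic to $B\times[0,1]$ for a tree $B$ of maximum degree three, and it embeds topologically in $K_{1,3}\times\mathbb R\subset\mathbb R^3$.*

### Previous results

Chepoi and Hagen [5], building on Burling [4] and Chepoi [7], found a CAT(0) cube complex of bounded degree that embeds isometrically in no finite product of trees. It has dimension five and degree at most 72.

Davies and Petyt [8, first main theorem] proved the theorem above, apart from the homeomorphism with $B\times[0,1]$. Degree five is optimal, because a CAT(0) square complex of bounded degree with no 5-cycle in any vertex link embeds isometrically in a finite product of trees [6].

The proof in [8] is the only earlier one I know. It starts from Burling's triangle-free graphs of large chromatic number and their representation by strict families of rectangular frames [13]. It adds auxiliary frames, applies Sageev's construction, shows that every ultrafilter is principal, and bounds the degree by a case analysis of planar regions. The topological embedding comes from a separate cutting and regluing theorem for all CAT(0) square complexes of degree at most five.

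### What is new

We build $Q$ directly from two local moves, and all three properties are read off from the moves.

- The degree bounds hold because at most two strips are ever glued at a vertex.
- Non-embeddability follows from a short induction on words.
- Each move attaches one or two discs along an arc. This gives the additional conclusion $Q\cong B\times[0,1]$, and the embedding in $K_{1,3}\times\mathbb R$ is then an explicit union of semicircles.

We do not use frames, wallspaces, Burling's theorem or any result of [8]. The other theorems of [8], including its general embedding theorem, are not reproved here. Beyond elementary topology, we need two standard facts.

- **Gromov's criterion** [3, Chapter II.5]. A simply connected square complex is CAT(0) if every vertex link is a simple graph without triangles.
- **The four-point inequality.** Any four points of a tree, simplicial or real, satisfy
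$$d(p,r)+d(q,s)\le\max\{d(p,q)+d(r,s),\ d(q,r)+d(s,p)\}.$$

### Sources of ideas

The induction in Lemma 3 is the colour-forcing argument behind Burling's graphs and behind the lower bound for on-line colouring of forests [1, 9]. Building all plays of an on-line game into one object is an idea from [10, 12]. Gluing a strip is a special case of Mulder's convex expansion [11]. Our splits play the role of the auxiliary frames of [8]. Lemma 5 is a thickened, infinite version of the matching book embeddings of trees (see [2]), and ribbons in the pages of a book are also used in [8].

## 2. The construction

All edges will be directed. To *glue a strip* on a directed path $P$, attach a new row of squares $P\times[0,1]$ by identifying $P\times\{0\}$ with $P$. We call $P$ the *base* of the strip. The *top* $P\times\{1\}$ is directed like $P$. The *rungs* $\{p\}\times[0,1]$, for vertices $p$ of $P$, are directed from base to top. If $P$ is a single vertex, the strip is a single rung.

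Certain directed paths will be called *tracks*. There are two moves on a track $P$.

- **Split.** Glue two strips on $P$. Their tops are two new tracks.
- **Turn at a vertex $x$ of $P$.** Write $P=ST$, where $S$ ends at $x$ and $T$ starts at $x$. Either part may be just the vertex $x$. Glue a strip on $T$, and let $e$ be its rung at $x$. Then glue a strip on the directed path $Se$. The top of this second strip is a new track.

Here is a turn, with $P=ST$ drawn in double lines.

```
   +--->+--->+--->+     new track
   ^    ^    ^    ^
   |    |    |  e |
   +===>+===>x--->+
        S    ‖    |
             v    v
           T +--->+
             ‖    |
             v    v
             +--->+
```

Start with a single directed edge $P_0$, with initial vertex $o$. This is the first track. Now proceed in rounds. In each round, do the following for every track $P$ that is unused at the start of the round.

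> Let $n$ be the number of edges of $P$. Split $P$, then split one of the two resulting copies, and so on, until $n$ splits have produced $n+1$ unused copies of $P$. For $i=0,\dots,n$, turn copy number $i$ at its vertex number $i$.

Each round is finite. Let $Q$ be the union of the complexes obtained.

Every track has at least one edge and is used in exactly one move. Distinct tracks are disjoint, since the top of a strip consists of new vertices.

## 3. Curvature and degree

**Lemma 1.** *$Q$ is CAT(0), its 1-skeleton is bipartite, and every vertex has degree at most five and out-degree at most three.*

*Proof.* When a vertex is created, it has at most two incoming edges and at most one outgoing edge. Afterwards it gains only one outgoing rung for each base that contains it. A vertex on a track lies in at most two bases, both from the move applied to that track. Any other vertex is on the top of the first strip of a turn, and lies in at most one base, namely the path $Se$ of that turn. So every vertex has at most two incoming and at most three outgoing edges.

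Define $h$ to be $0$ and $1$ at the initial and final vertices of $P_0$, and put $h(p,1)=h(p)+1$ on each strip. Then $h$ increases by one along every directed edge, and every vertex can be reached from $o$ by a directed path. Hence the 1-skeleton is bipartite, $h$ is the distance from $o$, and the outgoing edges are exactly those leading away from $o$. This proves the degree bounds.

A strip deformation retracts to its base, so each finite stage is contractible. Hence $Q$ is simply connected.

Call a path *straight* if no two consecutive edges lie in a common square. Each square of a new strip contains exactly one old edge, so straight paths remain straight. Tracks are straight when created. In a turn, the only square of the first strip that can contain $e$ has its old edge in $T$, so $Se$ is straight. Thus every base is straight.

Now consider the effect of a new strip on links. Each new vertex has a path or a point as its link. At a vertex of the base, the link gains one vertex, the rung, which is joined to at most two old vertices, the incident edges of the base. If there are two, they are distinct, and they are non-adjacent by straightness. So all links remain simple and triangle-free, and Gromov's criterion applies. ∎

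## 4. No isometric embedding

Call an edge colouring of $Q$ *good* if, in each square, opposite edges have the same colour and adjacent edges have different colours. The next lemma is well known. We include a proof that does not assume that vertices map to vertices.

**Lemma 2.** *If $Q$ embeds isometrically in a product of $m$ trees, then it has a good colouring with at most $m$ colours.*

*Proof.* Write $d=d_1+\dots+d_m$, where $d_i$ is the distance between images in the $i$th tree. Colour each edge $pq$ with the least $i$ such that $d_i(p,q)>0$.

Fix $i$ and a square $pqrs$. Let $\alpha,\beta,\gamma,\delta$ be the $d_i$-distances between the ends of $pq,qr,rs,sp$. Opposite corners are at distance two, so each two-edge path around the square is a geodesic. The triangle inequality along such a path is therefore an equality in every factor:
$$\alpha+\beta=d_i(p,r)=\gamma+\delta,\qquad \beta+\gamma=d_i(q,s)=\delta+\alpha .$$
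Hence $\alpha=\gamma$ and $\beta=\delta$. The four-point inequality now reads $2\alpha+2\beta\le\max\{2\alpha,2\beta\}$, so $\alpha=0$ or $\beta=0$. Since this holds for every $i$, the colouring is good. ∎

**Lemma 3.** *Every good colouring of $Q$ uses infinitely many colours.*

*Proof.* Reading the colours along a directed path gives a word. The base and top of a strip have the same word. Let $W$ be the set of words of those tracks that are unused at the start of some round. It is nonempty and has the following property, in which $u$ or $v$ may be empty.

$$\text{If } uv\in W, \text{ then } uc\in W \text{ for some colour } c \text{ that does not occur in } v. \tag{$*$}$$

Indeed, some copy $ST$ of the track is turned at the vertex for which $S$ has word $u$ and $T$ has word $v$. All rungs of the strip on $T$ have the same colour $c$, which differs from every colour on $T$. The new track has word $uc$ and is unused at the start of the next round.

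We show by induction on $k\ge1$ that *for every $w\in W$ there is a word $u$ with at least $k$ distinct colours such that $wu\in W$.*

For $k=1$, apply $(*)$ with $v$ empty. Suppose that the claim holds for $k$. Applying it twice gives $wu\in W$ and then $wuv\in W$, where each of $u$ and $v$ has at least $k$ colours.

- If $v$ has a colour that is missing from $u$, then $uv$ has at least $k+1$ colours, and we are done.
- Otherwise $u$ contains every colour of $v$. By $(*)$, we have $wuc\in W$ for some $c$ not in $v$. Then $uc$ has at least $k+1$ colours. ∎

## 5. The topological embedding

Let $B$ be the tree whose vertices are the tracks, rooted at $P_0$, in which the children of $P$ are the tracks created by the move on $P$. Each vertex has one or two children.

**Lemma 4.** *$Q$ is homeomorphic to $B\times[0,1]$.*

*Proof.* To the edge of $B$ from $P$ to a child $P'$, associate a subcomplex $D$ of $Q$. For a split, $D$ is the strip with top $P'$. For a turn, $D$ is the union of the two strips. This union consists of two rectangles glued along the boundary edge $e$, or of one rectangle if $T$ is a vertex. In all cases $D$ is a closed disc, and $P$ and $P'$ are disjoint arcs in its boundary. The complex $Q$ consists of these discs, glued only along the tracks that they share.

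Any parametrisation $\{P\}\times[0,1]\to P$ extends to a homeomorphism $[P,P']\times[0,1]\to D$ that takes $\{P'\}\times[0,1]$ onto $P'$. To see this, extend it first over the boundary circle and then over the disc. The extension gives a parametrisation of $P'$. Starting at $P_0$ and working down $B$, we obtain compatible homeomorphisms onto all the discs. The discs form a locally finite closed cover of $Q$, so these maps combine to a homeomorphism $B\times[0,1]\to Q$. ∎

Let $H_0,H_1,H_2$ be closed half-planes, called *pages*, glued along their common boundary line $\mathbb R$. Their union is homeomorphic to the product of $\mathbb R$ with $K_{1,3}$ minus its three endpoints. So it embeds in $K_{1,3}\times\mathbb R$.

**Lemma 5.** *$B\times[0,1]$ embeds topologically in $H_0\cup H_1\cup H_2$.*

*Proof.* Give the root of $B$ the label $0$. Give the children of a vertex labelled $m$ distinct labels from $\{m+1,m+2\}$. Each label is used only finitely often.

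We assign an interval $J_b\subset\mathbb R$ to each vertex $b$ of $B$. The root gets $[4/3,5/3]$. If $b$ has label $m$ and parent $a$, let $J_b$ be the reflection of $J_a$ in the point $2^m$. By induction,
$$J_a\subset(2^{m-2},2^m)\qquad\text{and}\qquad J_b\subset(2^m,2^{m+1}).$$
These intervals are pairwise disjoint. For vertices with different labels, this follows from the display. Distinct vertices with the same label have distinct parents. By induction on the label, their intervals are the images of disjoint intervals under the same reflection.

With $a,b,m$ as above, join each point of $J_a$ to its reflection in $J_b$ by the semicircle centred at $2^m$ in the page $H_{m\bmod 3}$. These semicircles fill a half-annulus $A_b$. It meets $\mathbb R$ in $J_a\cup J_b$, and its orthogonal projection to $\mathbb R$ lies in $(2^{m-2},2^{m+1})$.

Two half-annuli in the same page are disjoint. If their labels are equal, they are concentric and have disjoint sets of radii. Otherwise their labels differ by at least three, and their projections to $\mathbb R$ are disjoint. Half-annuli in different pages can meet only in $\mathbb R$, and hence only in the interval of a common end of the corresponding edges of $B$.

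Parametrise the root interval by $[0,1]$, and transport this parametrisation to every $J_b$ by the reflections. Map $[a,b]\times\{t\}$ at constant speed onto the semicircle joining the points of $J_a$ and $J_b$ with parameter $t$. This defines a continuous injection of $B\times[0,1]$. A bounded set meets only finitely many of the $A_b$, so the map is proper. It is therefore a homeomorphism onto its image. ∎

**Proof of the theorem.** Lemma 1 shows that $Q$ is CAT(0) and gives (1). Lemmas 2 and 3 give (2). Lemmas 4 and 5 give (3). ∎
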